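\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Nearly optimal Glasner bounds for linear actions via Kakeya sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
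Alon and Peres proved that any $\epsilon^{-2-o(1)}$ points of the circle have an $\epsilon$-dense integer dilation, and the exponent $2$ is optimal. For integer matrices acting on $\bT^d$, rational points show that the corresponding exponent is at least $d+1$. We prove that it is at most $d+1+\frac{1}{d-1}$ for every $d\ge2$, which determines it up to an error tending to zero with the dimension. The proof combines a second moment estimate with Hecke correspondences and Dvir's theorem on Kakeya sets over finite fields. We obtain the same exponent for every finitely generated Zariski-dense subgroup of $\SL_d(\bZ)$, provided that the points do not involve exponentially large denominators. This proviso can be dropped whenever the Euclidean Kakeya estimate holds in $\bR^d$, and hence for $d=3$ by the theorem of Wang and Zahl.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

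Glasner \cite{Glasner} discovered that every infinite subset of $\bT=\bR/\bZ$ has integer dilations that are as dense as one likes. Berend-Peres \cite{BP} showed that a finite number of points, depending only on $\epsilon$, guarantees an $\epsilon$-dense dilation, and that this number is at least a constant times $\epsilon^{-2}$. Their lower bound has the correct exponent.

\begin{thm}[Alon-Peres \cite{AP}]\label{thm: AP}
Let $\delta>0$. If $\epsilon$ is small enough in terms of $\delta$, then every set of more than $\epsilon^{-2-\delta}$ points of $\bT$ has an $\epsilon$-dense integer dilation.
\end{thm}

This paper concerns the analogue of Theorem~\ref{thm: AP} on $\bT^d$. We write $|x|$ for the sup-norm distance from $x\in\bT^d$ to $0$. A set is \textit{$\epsilon$-dense} if every point of $\bT^d$ is within distance $\epsilon$ of one of its elements.

\begin{mydef}
Let $G$ be a subsemigroup of the multiplicative semigroup $M_d(\bZ)$ of $d\times d$ integer matrices. Its \textit{Glasner exponent} $\kappa(G)$ is the infimum of those $C$ such that, for all sufficiently small $\epsilon>0$, every $Y\subset\bT^d$ with $|Y|\ge\epsilon^{-C}$ has an $\epsilon$-dense image $gY$ with $g\in G$.
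\end{mydef}

Thus $\kappa(M_1(\bZ))=2$. From now on $d\ge2$. Kelly-L\^e \cite{KL} proved that $\kappa(M_d(\bZ))\le 3d^2$, and Dong \cite{Dong} obtained $\kappa(\SL_d(\bZ))\le4d$ (we quote both bounds as they are recorded in \cite{BF}). Bulinski-Fish \cite{BF} proved that $\kappa(G)$ is finite for every finitely generated $G\le\SL_d(\bZ)$ that acts irreducibly on $\bR^d$ and has Zariski-connected Zariski-closure. Their exponent comes from the equidistribution of random walks. It depends on $G$ and is not explicit. For recent qualitative results, see \cite{FS} and \cite{KS}.

The lower bound comes from the same source as on the circle.

\begin{eg}[Rational points]\label{eg: Farey}
Let $F_Q\subset\bT^d$ be the set of points of order at most $Q$. The number of points of order exactly $q$ is
$$J_d(q)=q^d\prod_{p\mid q}(1-p^{-d})\ge q^d/2,$$
so $|F_Q|\ge Q^{d+1}/(2d+2)$ for integers $Q\ge1$. Every integer matrix maps $F_Q$ into itself, and the point $(\frac1{2Q},0,\ldots,0)$ is at distance at least $\frac1{2Q}$ from $F_Q$. Hence $\kappa(G)\ge d+1$ for every $G$.
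\end{eg}

\subsection{Glasner property for integer matrices}

Our first result shows that Example~\ref{eg: Farey} is close to extremal. Put
$$\kappa_d=\frac{d^2}{d-1}=d+1+\frac1{d-1}.$$

\begin{mainthm}\label{thm: matrices}
Let $d\ge2$ and $\delta>0$. If $\epsilon$ is small enough in terms of $d$ and $\delta$, then for every $Y\subset\bT^d$ with $|Y|\ge\epsilon^{-\kappa_d-\delta}$ there is $g\in M_d(\bZ)$ such that $gY$ is $\epsilon$-dense. Consequently
$$d+1\le\kappa(M_d(\bZ))\le d+1+\frac1{d-1}.$$
\end{mainthm}

\subsection{Glasner property for Zariski-dense groups}

The same exponent works for thin subgroups of $\SL_d(\bZ)$, and it does not depend on the subgroup. We first state a version valid in all dimensions. It excludes only denominators that are exponentially large in $1/\epsilon$.

\begin{mainthm}\label{thm: groups}
Let $G\le\SL_d(\bZ)$ be finitely generated and Zariski dense in $\SL_d(\bR)$, let $\delta>0$, and let $\epsilon$ be small enough in terms of $G$ and $\delta$. Suppose that $V$ is a torsion-free subgroup of $\bT$ and that
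$$Y\subset F_{\exp(1/\epsilon)}+V^d,\qquad |Y|\ge\epsilon^{-\kappa_d-\delta}.$$
Then $gY$ is $\epsilon$-dense for some $g\in G$.
\end{mainthm}

The case $V=\{0\}$ includes the sets of Example~\ref{eg: Farey}, so here too the exponent is within $\frac1{d-1}$ of the truth. To treat arbitrary sets we use the following standard discretized form of the Kakeya conjecture.

\begin{mydef}
An \textit{$r$-tube} is the $r$-neighbourhood of a unit segment in $\bR^d$. We say that the \textit{Kakeya estimate holds in $\bR^d$} if for each $\sigma>0$ there is $c>0$ such that, for all $0<r<1$, any $n$ $r$-tubes whose directions make pairwise angles at least $r$ have a union of volume at least $c\,r^{\sigma}\cdot nr^{d-1}$.
\end{mydef}

This estimate was proved for $d=2$ by C\'ordoba \cite{Cordoba} and for $d=3$ by Wang-Zahl \cite{WZ} (see also \cite{GWZ}).

\begin{mainthm}\label{thm: Euclidean}
Suppose that the Kakeya estimate holds in $\bR^d$. Then $d+1\le\kappa(G)\le\kappa_d$ for every finitely generated Zariski-dense $G\le\SL_d(\bZ)$. In particular, every finitely generated Zariski-dense $G\le\SL_3(\bZ)$ satisfies
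$$4\le\kappa(G)\le\tfrac92.$$
\end{mainthm}

Theorems~\ref{thm: matrices} and~\ref{thm: groups} are unconditional, while for $d\ge4$ we state Theorem~\ref{thm: Euclidean} only as an implication. None of the three closes the remaining gap of $\frac1{d-1}$.

\begin{question}
Is $\kappa(M_d(\bZ))=d+1$? Is the same true for all Zariski-dense subgroups of $\SL_d(\bZ)$?
\end{question}

\subsection{The role of Kakeya sets}

The second moment method of Alon-Peres shows that a random image of $k$ points comes within $r$ of all of $\bT^d$, apart from a set $U$ of measure $r^{-d}k^{-1+o(1)}$. The usual way to finish is to make $U$ smaller than a single $\epsilon$-ball, which takes about $\epsilon^{-2d}$ points.

We instead work at the finer scale $r\approx\epsilon^{d/(d-1)}$ and ask only that $U$ have small measure. This takes about $r^{-d}=\epsilon^{-\kappa_d}$ points. We then apply a second matrix $\gamma$ of prime determinant $\ell\approx1/r$. Its kernel on $\bT^d$ is a line in the $\ell$-torsion subgroup $\bF_\ell^d$. If the new image misses an $\epsilon$-ball, then $U$ contains a translate of that line. If this happens for every $\gamma$, then $U$ contains a Kakeya set, and by Dvir's theorem \cite{Dvir} it cannot be small.

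The idea of upgrading an almost-covering to a covering by a Hecke correspondence and a finite field Kakeya bound is due to Ordentlich-Regev-Weiss \cite{ORW}, who used it for lattice coverings by convex bodies. Related two-stage arguments occur in linear hashing \cite{ADMPT}, \cite{DD}. Our contribution is to bring this idea to the Glasner problem, uniformly in the torsion of $Y$ and compatibly with the congruence conditions imposed by a thin group.

\section{Tools}

We write $e(t)=e^{2\pi it}$, $\lambda$ for the Haar probability measure on $\bT^d$, $\tau$ for the divisor function and $\ord(x)$ for the order of $x\in\bT^d$. Implied constants may always depend on $d$, and never depend on $Y$. For finite $Z\subset\bT^d$ let
$$U_r(Z)=\{x\in\bT^d : |x-z|>r\text{ for all }z\in Z\}.$$

We first bound the contribution of pairs of points with rational difference. The analogous estimate on the circle is due to Alon-Peres \cite{AP}. Our proof works one prime at a time, in the spirit of work on GCD sums such as \cite{GW}.

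\begin{prop}\label{prop: gcd}
Let $\eta>0$ and let $Y\subset\bT^d$ have $k$ points. Then
$$\sum_{\substack{y,y'\in Y\\ \ord(y-y')<\infty}}\frac{\tau(\ord(y-y'))}{\ord(y-y')^d}\ll_\eta k^{1+\eta}.$$
\end{prop}

\begin{proof}
Fix $0<\sigma<1$ and define $t\in(1,2)$ by $2/t=1+\sigma$. Let $w(x)=\ord(x)^{-d-\sigma}$, with $w(x)=0$ if $x$ has infinite order. For a prime $p$, let $H_p\le\bT^d$ be the group of points of $p$-power order. For finitely supported $f,f':H_p\to[0,\infty)$ put
$$B_p(f,f')=\sum_{x,x'\in H_p}w(x-x')f(x)f'(x').$$
We claim that there are constants $A_p\ge1$, depending only on $p,d,\sigma$, with
\begin{equation}\label{eq: local}
B_p(f,f')\le A_p\|f\|_t\|f'\|_t\qquad\text{and}\qquad\prod_pA_p<\infty.
\end{equation}

On $H_p$ the function $w$ is a positive combination of the indicator functions of the subgroups $\{x:p^ax=0\}$, so it is positive definite. By Cauchy-Schwarz it therefore suffices to treat $f=f'$ with $\|f\|_t=1$. Let $u$ be the restriction of $w$ to $H_p\setminus\{0\}$, extended by $u(0)=0$. There are at most $p^{ad}$ points of order $p^a$, so
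$$\|u\|_1\le\frac1{p^\sigma-1},\qquad\|u\|_2^2\le2p^{-d}.$$
For every $p$ we have $B_p(f,f)\le(1+\|u\|_1)\|f\|_2^2\le1+\|u\|_1$. This deals with any finite set of primes.

Now put $\theta=2^{-\sigma}$ and $c=(1-\theta)/2$, and let $p$ be so large that $(1+\|u\|_1)\theta\le1-c$. Let $b=f(x_0)$ be the maximum of $f$, write $f=b1_{\{x_0\}}+f_1$, and put $\beta=\|f_1\|_t^t=1-b^t$. Then $\|f_1\|_\infty^t\le\min(b^t,\beta)\le\frac12$, so $\|f_1\|_2^2\le\|f_1\|_\infty^{2-t}\beta\le\theta\beta$. Also $b^2\le b^t=1-\beta$. Hence
\begin{align*}
B_p(f,f)&\le b^2+(1+\|u\|_1)\|f_1\|_2^2+2b\|u\|_2\|f_1\|_2\\
&\le1-c\beta+2\|u\|_2\sqrt\beta\ \le\ 1+\frac{\|u\|_2^2}{c}\ \le\ 1+\frac{2}{c}p^{-d}.
\end{align*}
Since $d\ge2$, this proves \eqref{eq: local}.

The torsion subgroup of $\bT^d$ is $\bigoplus_pH_p$, and $w$ is the product of its values on the components. Let $H$ be a sum of finitely many components other than $H_p$, and let $f\ge0$ be finitely supported on $H\oplus H_p$. Put $\tilde f(x)=\|f(x,\cdot)\|_t$ for $x\in H$, so that $\|\tilde f\|_t=\|f\|_t$. By \eqref{eq: local},
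$$\sum_{x,x'\in H}w(x-x')B_p\big(f(x,\cdot),f(x',\cdot)\big)\le A_p\sum_{x,x'\in H}w(x-x')\tilde f(x)\tilde f(x').$$
By induction on the number of primes, $\sum_{x,x'}w(x-x')f(x)f(x')\ll_\sigma\|f\|_t^2$ for all finitely supported $f\ge0$ on the torsion subgroup. Split $Y$ into its intersections with the cosets of this subgroup, of sizes $k_i$, and apply the inequality to the indicator function of a translate of each piece. This gives
$$\sum_{y,y'\in Y}w(y-y')\ll_\sigma\sum_ik_i^{1+\sigma}\le k^{1+\sigma}.$$

Finally, if $q\le k$ then $\tau(q)q^{-d}\ll_\sigma k^{2\sigma}q^{-d-\sigma}$, and if $q>k$ then $\tau(q)q^{-d}\le1/k$. The sum in the statement is thus $\ll_\sigma k^{1+3\sigma}$, and we take $\sigma\le\eta/3$.
\end{proof}

Next we describe a compact space of possible images of a finite set $Y\subset\bT^d$. The coordinates of the points of $Y$ generate a subgroup of $\bT$ which is the direct sum of a finite cyclic group and a free abelian group. So there are an integer $N\ge1$ and reals $\alpha_1,\ldots,\alpha_s$, with $1,\alpha_1,\ldots,\alpha_s$ linearly independent over $\bQ$, such that each $y\in Y$ has a unique expression
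\begin{equation}\label{eq: presentation}
y=a_0(y)+\sum_{j=1}^s\alpha_ja_j(y),\qquad a_0(y)\in\tfrac1N\bZ^d/\bZ^d,\quad a_1(y),\ldots,a_s(y)\in\bZ^d.
\end{equation}
We call such data a \textit{presentation of $Y$ with denominator $N$}. The denominator may be replaced by any multiple of itself. Given a presentation, let
$$\Omega=M_d(\bZ/N\bZ)\times M_d(\bT)^s,$$
and for $\omega=(h,W_1,\ldots,W_s)\in\Omega$ and $y\in Y$ define
$$\omega y=h\,a_0(y)+\sum_{j=1}^sW_j\,a_j(y)\in\bT^d.$$
This is continuous in $\omega$. An integer matrix $g$ determines the point $\iota(g)=(g\bmod N,\alpha_1g,\ldots,\alpha_sg)$ of $\Omega$, and $\iota(g)y=gy$. Integer matrices $\gamma$ also act on $\Omega$ by left multiplication in every component, and $(\gamma\omega)y=\gamma(\omega y)$.

To identify the closure of $\iota(G)$ we need two known theorems. Neither is used for Theorem~\ref{thm: matrices}.

\begin{thm}[Strong approximation, see \cite{MVW}, \cite{Nori}]\label{thm: SA}
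If $G\le\SL_d(\bZ)$ is finitely generated and Zariski dense, then its closure in $\SL_d(\widehat{\bZ})$ is open. Thus there is $q_0=q_0(G)$ such that, whenever $q_0\mid N$, every $h\in\SL_d(\bZ/N\bZ)$ with $h\equiv I\pmod{q_0}$ is the reduction of an element of $G$.
\end{thm}

\begin{thm}[Benoist-Quint, see Theorem 1.1 in \cite{BQ}]\label{thm: BQ}
Let $\Gamma\le\SL_n(\bZ)$ be finitely generated. Suppose that its Zariski-closure is Zariski-connected and semisimple with no compact factor. Then every $\Gamma$-orbit closure in $\bT^n$ is a finite union of cosets of a subtorus.
\end{thm}

\begin{lemma}\label{lemma: closure}
Fix a presentation with denominator $N$.
\begin{enumerate}
\item The set $\iota(M_d(\bZ))$ is dense in $\Omega$.
\item Let $G$ and $q_0$ be as in Theorem~\ref{thm: SA}, and suppose that $q_0\mid N$. Then the closure of $\iota(G)$ contains every $(h,W_1,\ldots,W_s)$ with $\det h=1$ and $h\equiv I\pmod{q_0}$.
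\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Kronecker's theorem to $(N\alpha_1,\ldots,N\alpha_s)$, one matrix entry at a time.

For (2), choose $g_1\in G$ reducing to $h$, and let $\Gamma$ be the kernel of reduction modulo $N$ on $G$. It has finite index, so it is finitely generated and Zariski dense. We must show that the $\Gamma$-orbit of $(\alpha_jg_1)_j$ is dense in the torus $M_d(\bT)^s$. If it is not, then by Theorem~\ref{thm: BQ} some non-trivial character takes finitely many values on it. This means that there are $C_1,\ldots,C_s\in M_d(\bZ)$, not all zero, such that
$$\sum_j\alpha_j\tr(C_jgg_1)\bmod1$$
takes finitely many values for $g\in\Gamma$. By linear independence, each integer $\tr(C_jgg_1)$ takes finitely many values. By Zariski density and connectedness, $g\mapsto\tr(C_jg)$ is constant on $\SL_d(\bR)$. The differences $g(I+E_{ab})-g=gE_{ab}$, where $g\in\SL_d(\bR)$ and $E_{ab}$ is a matrix unit with $a\ne b$, span $M_d(\bR)$. Hence every $C_j$ is zero, a contradiction.
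\end{proof}

For a unit $u\in(\bZ/N\bZ)^\times$, let $\Omega_u\subset\Omega$ be the set where $\det h=u$. We give it the probability measure under which $h,W_1,\ldots,W_s$ are independent and uniform. The following is the second moment estimate mentioned in the introduction. As in \cite{Dong}, the rational differences are handled by Ramanujan sums.

\begin{prop}\label{prop: second moment}
Let $\eta>0$ and $0<r<1$, and let $Y\subset\bT^d$ have $k$ points. For every presentation of $Y$ and every unit $u$,
$$\int_{\Omega_u}\lambda(U_r(\omega Y))\,d\omega\ll_\eta r^{-d}k^{-1+\eta}.$$
\end{prop}

\begin{proof}
Fix a smooth function $\phi\ge0$ on $\bR^d$ with integral $1$ and support in $[-1,1]^d$. Let $\phi_r$ be the periodization of $r^{-d}\phi(x/r)$. The function $\frac1k\sum_{y\in Y}\phi_r(x-\omega y)$ has mean $1$ and vanishes on $U_r(\omega Y)$. By Parseval's identity,
\begin{equation}\label{eq: Parseval}
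\lambda(U_r(\omega Y))\le\frac1{k^2}\sum_{y,y'\in Y}\ \sum_{m\in\bZ^d\setminus\{0\}}|\widehat\phi(rm)|^2\,e\big(m\cdot(\omega y-\omega y')\big).
\end{equation}
We average the inner sum over $\omega$ for a fixed pair $y,y'$.

\textbf{Case 1:} $y-y'$ has infinite order. Then $a_j(y)\ne a_j(y')$ for some $j\ge1$, so $\omega y-\omega y'$ is uniform on $\bT^d$. The average is zero.

\textbf{Case 2:} $y-y'$ has finite order $q$. Then $a_j(y)=a_j(y')$ for all $j\ge1$, and $\omega y-\omega y'=h(y-y')$ also has order $q$. Its law is invariant under $\SL_d(\bZ)$, which is transitive on the points of order $q$, so it is uniform on those points. By M\"obius inversion,
$$\int_{\Omega_u}e\big(m\cdot(\omega y-\omega y')\big)\,d\omega=\frac1{J_d(q)}\sum_{n\mid q}\mu(q/n)\,n^d\,1_{n\bZ^d}(m).$$
Since $|\widehat\phi(\xi)|\ll(1+\|\xi\|)^{-d}$, for every $n\ge1$ we have
$$\sum_{m\in n\bZ^d\setminus\{0\}}|\widehat\phi(rm)|^2\ll(rn)^{-d}.$$
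As $J_d(q)\ge q^d/2$, the average of the inner sum is $O(r^{-d}\tau(q)q^{-d})$.

Inserting these bounds in \eqref{eq: Parseval} and applying Proposition~\ref{prop: gcd} finishes the proof.
\end{proof}

We record the form in which this will be used.

\begin{corol}\label{cor: almost cover}
Let $\delta,c>0$ and $0<\epsilon<1$. Suppose that $c\,\epsilon^{d/(d-1)}\le r<1$ and that $Y$ is finite with $|Y|\ge\frac12\epsilon^{-\kappa_d-\delta}$. Then every set $E\subset\Omega_u$ of measure at least $c$ contains an $\omega$ with
$$\lambda(U_r(\omega Y))\ll_{\delta,c}\epsilon^{\delta/2}.$$
\end{corol}

\begin{proof}
Choose $\eta>0$ with $(1-\eta)(\kappa_d+\delta)=\kappa_d+\delta/2$. Since $r^{-d}\ll_c\epsilon^{-\kappa_d}$, the integral in Proposition~\ref{prop: second moment} is $\ll_{\delta,c}\epsilon^{\delta/2}$. The average over $E$ is at most $1/c$ times this integral.
\end{proof}

\section{Proof of the Glasner bound for integer matrices}

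We begin with Dvir's theorem for a positive proportion of directions, and include his short proof.

\begin{lemma}[Dvir \cite{Dvir}]\label{lemma: Dvir}
Let $\ell$ be prime and $0<\beta\le1$. Suppose that $K\subset\bF_\ell^d$ contains a translate of $\bF_\ell v$ for at least $\beta\ell^d$ vectors $v$. Then $|K|\ge(\beta\ell)^d/d!$.
\end{lemma}

\begin{proof}
Let $D$ be the largest integer smaller than $\beta\ell$. If $|K|<\binom{D+d}{d}$, then a non-zero polynomial $P$ of degree at most $D$ vanishes on $K$. Since $D<\ell$, the polynomial $t\mapsto P(a+tv)$ is identically zero whenever $a+\bF_\ell v\subset K$. Hence the top homogeneous part of $P$ vanishes at each such $v$. But by the Schwartz-Zippel lemma it has at most $D\ell^{d-1}<\beta\ell^d$ zeros. Therefore $|K|\ge\binom{D+d}{d}\ge(D+1)^d/d!\ge(\beta\ell)^d/d!$.
\end{proof}

Next we show that many lines in the $\ell$-torsion of $\bT^d$ are kernels of matrices with small entries. Put $C_1=d^26^{d-1}$.

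\begin{lemma}\label{lemma: Hecke}
For each prime $\ell$ there is a set $\cV\subset\bF_\ell^d\setminus\{0\}$ with $|\cV|\ge\ell^d/2$, and for each $v\in\cV$ a matrix $\gamma_v\in M_d(\bZ)$, such that
$$\det\gamma_v=\ell,\qquad\gamma_vv\equiv0\pmod\ell,\qquad|\gamma_vx|\le C_1\ell^{1/d}|x|\quad\text{for all }x\in\bT^d.$$
\end{lemma}

\begin{proof}
For $v\ne0$, the lattice $\Lambda_v=\{m\in\bZ^d:m\cdot v\equiv0\bmod\ell\}$ has index $\ell$ in $\bZ^d$. Put $X=\ell^{1/d}/6$. There are at most $(3X)^d\le\ell/4$ non-zero integer vectors $m$ with $\|m\|_\infty\le X$. Each is non-zero modulo $\ell$, so it is orthogonal to exactly $\ell^{d-1}$ vectors $v$. Let $\cV$ consist of the non-zero $v$ orthogonal to none of them. Then $|\cV|\ge\frac34\ell^d-1\ge\ell^d/2$.

For $v\in\cV$, all successive minima of $\Lambda_v$ in the sup-norm exceed $X$. By Minkowski's second theorem their product is at most $\ell$, so the largest is at most $6^{d-1}\ell^{1/d}$. A lattice of rank $d$ has a basis whose vectors have norm at most $d$ times its largest successive minimum (see \cite{Cassels}). Let $\gamma_v$ have such a basis of $\Lambda_v$ as its rows, with one sign changed if necessary to make the determinant positive. The three properties follow.
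\end{proof}

The next proposition turns an almost-covering into a covering.

\begin{prop}\label{prop: upgrade}
Let $\ell$, $\cV$ and $\gamma_v$ be as in Lemma~\ref{lemma: Hecke}, and let $\cV'\subset\cV$ satisfy $|\cV'|\ge\beta\ell^d$ with $\beta>0$. Suppose that $Z\subset\bT^d$ is finite and
$$\lambda(U_{1/\ell}(Z))<\beta^d/d!.$$
Then $\gamma_vZ$ is $2C_1\ell^{-(d-1)/d}$-dense for some $v\in\cV'$.
\end{prop}

\begin{proof}
For $x_0\in\bT^d$ consider
$$K=\{a\in\bF_\ell^d : x_0+a/\ell\in U_{1/\ell}(Z)\}.$$
The average of $|K|$ over $x_0$ is $\ell^d\lambda(U_{1/\ell}(Z))$, so we can fix $x_0$ with $|K|<(\beta\ell)^d/d!$. By Lemma~\ref{lemma: Dvir}, there is $v\in\cV'$ such that $K$ contains no translate of $\bF_\ell v$.

Let $x'\in\bT^d$ be arbitrary. As $\det\gamma_v\ne0$, we can write $x'=\gamma_vx$. Choose $a\in\bF_\ell^d$ with $|x-x_0-a/\ell|\le1/\ell$, and then $t\in\bF_\ell$ with $a+tv\notin K$. Some $z\in Z$ lies within $1/\ell$ of $x_0+(a+tv)/\ell$, and so $|z-x-tv/\ell|\le2/\ell$. Since $\gamma_v(tv/\ell)=0$ in $\bT^d$,
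$$|\gamma_vz-x'|=|\gamma_v(z-x-tv/\ell)|\le2C_1\ell^{1/d-1}.\qedhere$$
\end{proof}

Given $\epsilon$, put
\begin{equation}\label{eq: L}
L=(4C_1/\epsilon)^{d/(d-1)}.
\end{equation}
Every prime $\ell\in(L,2L]$ satisfies $2C_1\ell^{-(d-1)/d}\le\epsilon/2$ and $1/\ell\gg\epsilon^{d/(d-1)}$.

\begin{proof}[Proof of Theorem~\ref{thm: matrices}]
We may assume that $Y$ is finite, and we fix a presentation of it. Choose a prime $\ell\in(L,2L]$. By Corollary~\ref{cor: almost cover} there is $\omega\in\Omega_1$ with $\lambda(U_{1/\ell}(\omega Y))\ll_\delta\epsilon^{\delta/2}$. For small $\epsilon$ this is less than $2^{-d}/d!$. Proposition~\ref{prop: upgrade}, with $\cV'=\cV$ and $\beta=\frac12$, gives $v$ such that $(\gamma_v\omega)Y$ is $\frac\epsilon2$-dense. By Lemma~\ref{lemma: closure}(1) there is $g\in M_d(\bZ)$ with $|gy-(\gamma_v\omega)y|\le\epsilon/2$ for all $y\in Y$. Then $gY$ is $\epsilon$-dense. The lower bound for the exponent is Example~\ref{eg: Farey}.
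\end{proof}

\section{Applications to Zariski-dense subgroups}

In this section $G\le\SL_d(\bZ)$ is finitely generated and Zariski dense, and $q_0$ is as in Theorem~\ref{thm: SA}. Implied constants may depend on $G$ and $\delta$.

The matrices $\gamma_v$ do not lie in $\SL_d(\bZ)$. However, $\Omega$ sees determinants only modulo $N$. If $\ell\nmid N$, we can compensate by choosing $\omega$ with determinant $\ell^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm: groups}]
We may assume that $Y$ is finite. Write each $y\in Y$ as $a_0(y)+b(y)$, where $\ord(a_0(y))\le e^{1/\epsilon}$ and $b(y)\in V^d$. Let $L$ be as in \eqref{eq: L}. There are $\gg L/\log L$ primes in $(L,2L]$, and at most $1/(\epsilon\log L)$ of them divide a given $\ord(a_0(y))$. Since $\epsilon L\to\infty$ as $\epsilon\to0$, for small $\epsilon$ there is a prime $\ell\in(L,2L]$ such that
$$Y'=\{y\in Y:\ell\nmid\ord(a_0(y))\}$$
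has at least $|Y|/2$ points. We may also assume that $\ell>q_0$.

The coordinates of the points $b(y)$ generate a torsion-free subgroup of $\bT$, which is therefore free. Lift a basis of it to reals $\alpha_1,\ldots,\alpha_s$. These give a presentation of $Y'$ with denominator
$$N=q_0\prod_{y\in Y'}\ord(a_0(y)),$$
and $\ell\nmid N$.

By the pigeonhole principle there is $\cV'\subset\cV$ with $|\cV'|\ge\beta\ell^d$, where $\beta=\frac12q_0^{-d^2}$, such that the matrices $\gamma_v$ with $v\in\cV'$ are all congruent modulo $q_0$. Let $\gamma_*$ be one of them. Put $u=\ell^{-1}\bmod N$ and
\begin{equation}\label{eq: E}
E=\{(h,W_1,\ldots,W_s)\in\Omega_u:\gamma_*h\equiv I\bmod q_0\}.
\end{equation}
The map $h\mapsto\gamma_*h$ is a bijection from the matrices of determinant $u$ onto $\SL_d(\bZ/N\bZ)$. In that group the kernel of reduction modulo $q_0$ has index at most $q_0^{d^2}$. So $E$ has measure at least $q_0^{-d^2}$.

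By Corollary~\ref{cor: almost cover} there is $\omega\in E$ with $\lambda(U_{1/\ell}(\omega Y'))\ll\epsilon^{\delta/2}$, which is less than $\beta^d/d!$ for small $\epsilon$. Proposition~\ref{prop: upgrade} gives $v\in\cV'$ such that $(\gamma_v\omega)Y'$ is $\frac\epsilon2$-dense. The first component of $\gamma_v\omega$ has determinant $1$ and is congruent to $I$ modulo $q_0$. By Lemma~\ref{lemma: closure}(2), $\gamma_v\omega$ lies in the closure of $\iota(G)$. Hence $gY'$, and so $gY$, is $\epsilon$-dense for some $g\in G$.
\end{proof}

For an arbitrary set $Y$, every prime in $(L,2L]$ may occur in the order of every point. We then replace lines over $\bF_\ell$ by real tubes. The next lemma is the counterpart of Lemma~\ref{lemma: Hecke}.

\begin{lemma}\label{lemma: tubes}
There is $C_2=C_2(d)$ with the following property. For each $0<r<1$ there is a set $\Theta$ of $\gg r^{-(d-1)}$ unit vectors, spanning lines at pairwise ang at least $r$, and for each $\theta\in\Theta$ a matrix $\gamma_\theta\in\SL_d(\bZ)$, such that
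$$\|\gamma_\theta(t\theta+w)\|_\infty\le C_2r^{(d-1)/d}\qquad\text{whenever }|t|\le1\text{ and }\|w\|_\infty\le2r.$$
\end{lemma}

\begin{proof}
Put $\rho=r^{(d-1)/d}$. For a unit vector $\theta$ consider the norm
$$\|m\|_\theta=\max(|m\cdot\theta|,\ r\|m\|_2),$$
whose unit ball has volume $\gg r^{-(d-1)}=\rho^{-d}$. For $c>0$, the proportion of $\theta$ on the sphere for which some non-zero $m\in\bZ^d$ has $\|m\|_\theta\le c\rho$ is
$$\ll\sum_{0<\|m\|_2\le c\rho/r}\frac{c\rho}{\|m\|_2}\ll c\rho\left(\frac{c\rho}{r}\right)^{d-1}=c^d.$$
Fix $c=c(d)$ so that this proportion is at most $\frac12$. Among the remaining unit vectors, let $\Theta$ be a maximal set with the required separation. By maximality, $|\Theta|\gg r^{-(d-1)}$.

For $\theta\in\Theta$, the successive minima of $\bZ^d$ for $\|\cdot\|_\theta$ exceed $c\rho$, and by Minkowski's second theorem their product is $O(\rho^d)$. So $\bZ^d$ has a basis of vectors $m$ with $\|m\|_\theta\ll\rho$. Take these as the rows of $\gamma_\theta$, with one sign changed if necessary. Each row satisfies
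$$|m\cdot(t\theta+w)|\le(1+2\sqrt d)\|m\|_\theta\ll\rho.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Euclidean}]
The lower bound is Example~\ref{eg: Farey}. For the upper bound, fix $\delta>0$, let $\epsilon$ be small, and let $Y$ be finite with $|Y|\ge\epsilon^{-\kappa_d-\delta}$. Take a presentation of $Y$ whose denominator is divisible by $q_0$. Define $r$ by $C_2r^{(d-1)/d}=\epsilon/2$ and apply Lemma~\ref{lemma: tubes}. By the pigeonhole principle there is $\Theta'\subset\Theta$ with $|\Theta'|\gg r^{-(d-1)}$ such that the matrices $\gamma_\theta$ with $\theta\in\Theta'$ are all congruent modulo $q_0$. Let $\gamma_*$ be one of them, and define $E$ by \eqref{eq: E} with $u=1$. As before, $E$ has measure at least $q_0^{-d^2}$. Corollary~\ref{cor: almost cover} gives $\omega\in E$ such that $Z=\omega Y$ satisfies
$$\lambda(U_r(Z))\ll\epsilon^{\delta/2}.$$

We claim that $\gamma_\theta Z$ is $\frac\epsilon2$-dense for some $\theta\in\Theta'$. Suppose not. Then for each $\theta\in\Theta'$ there is $x_\theta\in[0,1)^d$ such that $|\gamma_\theta z-\gamma_\theta x_\theta|>\epsilon/2$ for all $z\in Z$. Let $T_\theta\subset\bR^d$ be the $r$-tube around the segment from $x_\theta$ to $x_\theta+\theta$.

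The projection of $T_\theta$ to $\bT^d$ is contained in $U_r(Z)$. Indeed, otherwise some $z\in Z$ would equal $x_\theta+t\theta+w$ modulo $\bZ^d$, with $0\le t\le1$ and $\|w\|_\infty\le2r$. Lemma~\ref{lemma: tubes} would then give $|\gamma_\theta z-\gamma_\theta x_\theta|\le\epsilon/2$.

All these tubes lie in $[-2,3)^d$, on which the projection is $5^d$-to-one. So their union has volume $O(\epsilon^{\delta/2})$. On the other hand, the Kakeya estimate with $\sigma=\delta/8$ shows that this volume is
$$\gg r^{\delta/8}\,|\Theta'|\,r^{d-1}\gg r^{\delta/8}\gg\epsilon^{\delta/4},$$
where we used $r\gg\epsilon^2$. For small $\epsilon$ these bounds are incompatible, which proves the claim.

For the $\theta$ given by the claim, $\gamma_\theta\omega$ lies in the closure of $\iota(G)$ by Lemma~\ref{lemma: closure}(2). Hence $gY$ is $\epsilon$-dense for some $g\in G$. Since $\delta>0$ was arbitrary, $\kappa(G)\le\kappa_d$.
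\end{proof}

\begin{thebibliography}{99}

\bibitem{ADMPT} N. Alon, M. Dietzfelbinger, P. B. Miltersen, E. Petrank and G. Tardos, \textit{Linear hash functions}, J. ACM 46 (1999), 667--683.

\bibitem{AP} N. Alon and Y. Peres, \textit{Uniform dilations}, Geom. Funct. Anal. 2 (1992), 1--28.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \textit{Stationary measures and invariant subsets of homogeneous spaces (III)}, Ann. of Math. 178 (2013), 1017--1059.

\bibitem{BP} D. Berend and Y. Peres, \textit{Asymptotically dense dilations of sets on the circle}, J. London Math. Soc. (2) 47 (1993), 1--17.

\bibitem{BF} K. Bulinski and A. Fish, \textit{Glasner property for linear group actions and their products}, Math. Z. 303 (2023).

\bibitem{Cassels} J. W. S. Cassels, \textit{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem{Cordoba} A. C\'ordoba, \textit{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. 99 (1977), 1--22.

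\bibitem{DD} M. Dhar and Z. Dvir, \textit{Linear hashing with $\ell_\infty$ guarantees and two-sided Kakeya bounds}, Proceedings of FOCS 2022.

\bibitem{Dong} C. Dong, \textit{On density of infinite subsets I}, Discrete Contin. Dyn. Syst. 39 (2019).

\bibitem{Dvir} Z. Dvir, \textit{On the size of Kakeya sets in finite fields}, J. Amer. Math. Soc. 22 (2009), 1093--1097.

\bibitem{FS} A. Fish and S. Sanadhya, \textit{Criterion for Glasner property and IC-rigidity for actions on homogeneous space}, arXiv:2611.20816.

\bibitem{Glasner} S. Glasner, \textit{Almost periodic sets and measures on the torus}, Israel J. Math. 32 (1979), 161--172.

\bibitem{GW} B. Green and A. Walker, \textit{Extremal problems for GCDs}, Combin. Probab. Comput. 30 (2021), 922--929.

\bibitem{GWZ} L. Guth, H. Wang and J. Zahl, \textit{A streamlined proof of the Kakeya set conjecture in $\bR^3$}, arXiv:2601.14411.

\bibitem{KL} M. Kelly and T. H. L\^e, \textit{Uniform dilations in higher dimensions}, J. London Math. Soc. (2) 88 (2013), 925--940.

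\bibitem{KS} B. Kra and S. Schmieding, \textit{IC-rigidity and generalizations of a theorem of Mahler}, arXiv:2611.05607.

\bibitem{MVW} C. R. Matthews, L. N. Vaserstein and B. Weisfeiler, \textit{Congruence properties of Zariski-dense subgroups I}, Proc. London Math. Soc. (3) 48 (1984), 514--532.

\bibitem{Nori} M. V. Nori, \textit{On subgroups of $\operatorname{GL}_n(\bF_p)$}, Invent. Math. 88 (1987), 257--275.

\bibitem{ORW} O. Ordentlich, O. Regev and B. Weiss, \textit{New bounds on the density of lattice coverings}, J. Amer. Math. Soc. 35 (2022), 295--308.

\bibitem{WZ} H. Wang and J. Zahl, \textit{Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions}, arXiv:2502.17655.

\end{thebibliography}

\end{document}
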